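# Compressed hedging: Approximate completion of semimartingale markets with logarithmically many options

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many securities are needed to make the mean-variance hedging error small for all claims on a state variable with $N$ values. Exact spanning can require $N-1$ of them, even with continuous prices. We construct $k$ random European payoffs whose law depends only on $k$ and $N$. In every continuous model, whatever the number of factors and the risk premia, trading these options together with the mean-variance efficient portfolio hedges all claims bounded by one with mean squared error of order $k^{-1}\log(eN/k)$. This order is optimal, even among securities tailored to the model. The bound extends to general filtrations, and we find the sharp cost of jumps. Consequences are an approximate mutual fund theorem for semimartingale markets and the sharp count $d/\varepsilon^2$ for hedging all Lipschitz payoffs of $d$ variables to accuracy $\varepsilon$.

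*MSC.* 91G20, 60G44, 60H05, 41A46.

*Key words and phrases.* Mean-variance hedging, market completion, dynamic spanning, mutual funds, entropy, random sketching.

## 0. Introduction

Mean-variance hedging measures the incompleteness of a market by the $L^2$-distance from a payoff to the gains from trade. For a given semimartingale and a given payoff, this problem is solved. Černý and Kallsen (2007) describe the optimal strategy through the opportunity process, and Jeanblanc, Mania, Santacroce and Schweizer (2012), henceforth JMSS, characterize the value by a system of BSDEs. These results compute the residual risk but do not say what it takes to remove it. This paper answers that question uniformly over payoffs and models.

Two classical answers concern exact replication. With a single trading date, $N$ states need $N-1$ risky securities [Arrow (1964)]. With dynamic trading, one needs as many as there are independent sources of risk at each instant [Kreps (1982), Duffie and Huang (1985)]. That number can still be $N-1$, and it is infinite in many models of volatility surfaces and forward curves. We show that for approximate replication it can be replaced by the *entropy* of the state on which the payoffs depend, provided that information arrives gradually.

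To be specific, let $\xi$ take $N$ values, and suppose that the prices of the corresponding Arrow securities are continuous. We draw $k$ payoffs $g^1(\xi),\dots,g^k(\xi)$ at random, without looking at the model. Their prices are then used for dynamic hedging, together with the bank account and the efficient portfolio. Writing $\mathbb E$ for the average over the draw, we prove that
$$
\mathbb E\Big[\max_{|f|\le1}\ \text{mean squared hedging error of }f(\xi)\Big]\le C\,\frac{\log(eN/k)}{k}, \tag{0.1}
$$
with a universal constant $C$. For $k\le N/8$, no choice of $k$ securities improves the order of the worst-case error. Thus the minimax error has the same order as the squared Gelfand width that governs compressed sensing. If Arrow prices can jump upward by a factor of at most $b$, the critical number of securities is of order $b\log N/\log b$. This interpolates between $\log N$ and Arrow's count.

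The paper is organized in five sections. Section 1 formulates the problem and removes the drift. Section 2 shows that a few random combinations of $N$ martingales approximately span all their bounded combinations. Section 3 contains the main result, Theorem 3.1, which gives (0.1) and a mutual fund theorem for markets with arbitrary jumps. Section 4 proves the lower bounds and compares our results with the literature. Section 5 treats continuous state variables and shows that randomization cannot be avoided.

## 1. Problem formulation and general results

Fix a probability space $(\Omega,\mathcal F,P)$ and a filtration $\mathbb F=(\mathcal F_t)_{0\le t\le T}$ satisfying the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F_T=\mathcal F$. We use the stochastic calculus of Dellacherie and Meyer (1982) and Jacod and Shiryaev (2003). The letters $c,C$ denote positive universal constants whose values may change.

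All prices are discounted and come from a pricing measure $Q\approx P$ with
$$
Z:=dQ/dP\in L^2(P).
$$
This is the no-arbitrage condition of JMSS. A *security* is an RCLL $Q$-martingale $X$ with $X_T\in L^2(P)$, and a *market* is any family $S$ of securities. One security has a special role:
$$
B_t:=E_Q[Z\mid\mathcal F_t].
$$
Selling $B$ short is mean-variance efficient, and we refer to $B$ as the efficient portfolio. Trading in $B$ and in the bank account is always allowed. If $P=Q$, then $B\equiv1$. If $Q$ is the variance-optimal martingale measure of $S$, then $B$ is already a constant plus a stochastic integral of $S$; see the proof of Proposition 2.2 in JMSS.

A *simple* strategy holds finitely many of the securities $(B,S)$ and is rebalanced at finitely many deterministic dates. It is admissible if its gains process is a security. Let $\mathcal G(S)$ be the closure in $L^2(P)$ of the terminal gains of such strategies. The *hedging error* of $H\in L^2(P)$ is
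$$
R(H;S):=\min_{X_T\in\mathcal G(S)}E_P\big[(H-E_Q[H]-X_T)^2\big]. \tag{1.1}
$$
For $P=Q$ and finite $S$, this is exactly the problem of JMSS with initial capital $E[H]$. The map $H\mapsto R(H;S)^{1/2}$ is a seminorm. It decreases when $S$ is enlarged and is at most $2\|H\|_\infty$.

A *fund* in $S$ is a security $X$ with $X_0=0$ and $X_T\in\mathcal G(S)$. The fund attaining (1.1) is the *optimal hedge* of $H$.

We first use $B$ as numeraire, following Gouriéroux, Laurent and Pham (1998). Put
$$
r:=1/B,\qquad d\widetilde P:=(Z/B_0)\,dQ.
$$
Let $\mathcal H$ be the space of square-integrable $\widetilde P$-martingales null at zero, with norm $\|M\|^2:=B_0\widetilde E[M_T^2]$. For a family $Y$ of square-integrable $\widetilde P$-martingales, $\mathcal M(Y)\subseteq\mathcal H$ denotes the stable subspace generated by $Y-Y_0$. It is the closure of the integrals of bounded simple integrands. Since $B/B_0$ is the density process of $\widetilde P$ with respect to $Q$,
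$$
B_0\widetilde E\Big[\int_0^T U\,dA\Big]=E_Q\Big[\int_0^T BU\,dA\Big] \tag{1.2}
$$
for optional $U\ge0$ and adapted increasing $A$.

**Lemma 1.1.** *The map $X_T\mapsto X/B$ is an isometry from the terminal values of securities null at zero onto $\mathcal H$. It maps $\mathcal G(S)$ onto $\mathcal M(r,S/B)$. With $V_t:=E_Q[H\mid\mathcal F_t]$, we have*
$$
R(H;S)=\operatorname{dist}^2\big(V/B-V_0/B_0,\ \mathcal M(r,S/B)\big).
$$

*Proof.* By the Bayes rule, $X$ is a $Q$-martingale if and only if $X/B$ is a $\widetilde P$-martingale. Moreover,
$$
E_P[X_T^2]=E_Q[X_T^2/Z]=B_0\widetilde E[(X_T/B_T)^2].
$$
Between two rebalancing dates, a simple gains process has the form $X=\alpha+\alpha'B+\eta^{\top}S$, with coefficients known at the first date. This is equivalent to $X/B=\alpha'+\alpha r+\eta^{\top}S/B$. So simple gains from $(B,S)$ correspond to simple integrals of $(r,S/B)$. Such an integral lies in $\mathcal M(r,S/B)$ whenever it is in $\mathcal H$, and taking closures gives the second assertion. Finally, $(V-V_0)/B$ and $V/B-V_0/B_0$ differ by $V_0(r-r_0)\in\mathcal M(r)$. ∎

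By (1.2), squared errors accumulate under $Q$ with the weight $1/B$. Under $P$, this weight becomes $E_P[Z\mid\mathcal F_t]/B_t$, which is the opportunity process $v^{(2)}$ of JMSS for the market $(B,S)$. The next lemma is the reason why our bounds do not depend on the risk premia.

**Lemma 1.2.** *Let $A$ be adapted, RCLL and increasing with $A_{0-}=A_0=0$. Suppose that $E_Q[A_T-A_{\tau-}\mid\mathcal F_\tau]\le\alpha$ for a constant $\alpha$ and all stopping times $\tau\le T$. Then*
$$
E_Q\Big[\int_0^T r\,dA\Big]\le4\alpha .
$$

*Proof.* The process $B^{-1/2}$ is a $Q$-submartingale, and $E_Q[1/B_T]=1$. Doob's inequality therefore gives $E_Q[\sup_t r_t]\le4$. For $\tau_\lambda:=\inf\{t:r_t>\lambda\}$, we have
$$
E_Q\Big[\int_0^T 1_{\{r>\lambda\}}\,dA\Big]\le E_Q\big[(A_T-A_{\tau_\lambda-})1_{\{\tau_\lambda\le T\}}\big]\le\alpha\,Q\big[\sup\nolimits_t r_t>\lambda\big].
$$
Now integrate over $\lambda>0$. ∎

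## 2. Random combinations of $N$ martingales

Our payoffs are signed St. Petersburg lotteries. Fix $n\ge1$ and $s>0$. Take independent fair signs $\epsilon_{ij}$ and independent variables $\kappa_{ij}$, independent of the signs, with $\mathbb P[\kappa_{ij}=2^l]=2^{-l}$ for $l\ge1$. Define the $n\times N$ matrix $\Gamma$ by
$$
\Gamma_{ij}:=\epsilon_{ij}\,\kappa_{ij}\,1_{\{\kappa_{ij}\ge s\}}. \tag{2.1}
$$
Its law is discrete. We write $\mathbb P$ and $\mathbb E$ for this auxiliary randomness, which is resolved before trading starts.

We need one standard estimate. If $Y,Y_1,\dots,Y_n$ are i.i.d. random vectors in a Euclidean space, then
$$
\mathbb E\bigg[\sup_{|e|\le1}\Big|\frac1n\sum_{i=1}^n|\langle Y_i,e\rangle|-\mathbb E|\langle Y,e\rangle|\Big|^2\bigg]\le\frac{16}{n}\,\mathbb E|Y|^2. \tag{2.2}
$$
Indeed, symmetrization and contraction each cost a factor $4$ [Ledoux and Talagrand (1991), Lemma 6.3 and Theorem 4.12]. What remains is the second moment of the average of the $Y_i$ multiplied by independent signs.

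In the next lemma, the weights $w_j$ are arbitrary although $\Gamma$ does not depend on them. We shall use this freedom to follow the current Arrow prices. We write $u_I$ for the restriction of a vector $u$ to a set $I$ of coordinates.

**Lemma 2.1.** *Let $a_1,\dots,a_N$ be vectors in a Euclidean space, and put*
$$
\mathcal U:=\{(\langle a_j,e\rangle)_{j\le N}:|e|\le1\}.
$$
*Let $w_j>0$ satisfy $\sum_jw_j\le1/8$. Then there is a nonrandom set $I\subseteq\{1,\dots,N\}$ with $|I^c|\le s/4$ such that*
$$
\mathbb E\Big[\sup_{u\in\mathcal U,\ \Gamma u=0}\|u_I\|_1^2\Big]\le\frac{128}{n}\sum_{j:\,w_j\le1/s}\frac{|a_j|^2}{w_j}.
$$

*Proof.* (1) Let $m_j$ be the power of two in $(1/(2w_j),1/w_j]$, and put $I:=\{j:m_j\ge s\}$. If $j\in I$, then $w_j\le1/s$. If $j\notin I$, then $w_j>1/(2s)$, so $|I^c|\le s/4$.

Consider one row of $\Gamma$ and omit its index. Since $\mathbb P[\kappa_j\ge m_j]=2/m_j<4w_j$,
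$$
\mathbb P[\kappa_j<m_j\text{ for all }j]\ge1/2. \tag{2.3}
$$
Let $\zeta$ be this row if $\kappa_j\le m_j$ for all $j$, and let $\zeta:=0$ otherwise. Then
$$
\mathbb E[\zeta_j^2]\le\sum_{l:\,s\le2^l\le m_j}2^l\le2m_j1_{\{j\in I\}}.
$$
Because the signs are independent, the vector $Y:=\sum_j\zeta_ja_j$ satisfies
$$
\mathbb E|Y|^2\le2\sum_{j:\,w_j\le1/s}|a_j|^2/w_j. \tag{2.4}
$$

(2) The events $E_j:=\{\kappa_j=m_j\text{ and }\kappa_i<m_i\text{ for all }i\ne j\}$ are disjoint. By independence and (2.3), $\mathbb P[E_j]\ge1/(2m_j)$. On $E_j$ with $j\in I$, Jensen's inequality for the other signs shows that the average of $|\langle\zeta,u\rangle|$ over all signs is at least $m_j|u_j|$. Hence
$$
\mathbb E|\langle\zeta,u\rangle|\ge\tfrac12\|u_I\|_1\qquad\text{for all }u\in\mathbb R^N. \tag{2.5}
$$

(3) The $n$ rows give independent copies $Y_1,\dots,Y_n$ of $Y$. If $u_j=\langle a_j,e\rangle$ and $\Gamma u=0$, then $\langle Y_i,e\rangle=0$ for every $i$. By (2.5), $\|u_I\|_1$ is then at most twice the supremum of the absolute value in (2.2). Combining (2.2) and (2.4) completes the proof. ∎

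To handle the few coordinates outside $I$, we use the theorem of Kashin (1977) and Garnaev and Gluskin (1984); see also Foucart and Rauhut (2013), Chapter 10. It provides a universal constant $C_0$ and, for all $1\le n\le N$, an $n\times N$ matrix $D$ such that
$$
\|u\|_2^2\le C_0\,\frac{\log(eN/n)}{n}\,\|u\|_1^2\qquad\text{whenever }Du=0. \tag{2.6}
$$

**Proposition 2.2.** *Let $M=(M^1,\dots,M^N)$ have components in $\mathcal H$. Let $w^j>0$ be predictable processes with $\sum_jw^j\le1/8$. Consider the following two choices:*

(a) *$s=1$ and $G=\Gamma$;*

(b) *$n\le N$, $s=n/(C_0\log(eN/n))$, and $G$ consists of the rows of $\Gamma$ and of $D$.*

*In both cases,*
$$
\mathbb E\Big[\max_{f\in[-1,1]^N}\operatorname{dist}^2\big(f^\top M,\mathcal M(GM)\big)\Big]
\le\frac{512}{n}\,B_0\widetilde E\bigg[\sum_{j}\int_0^T 1_{\{w^j\le1/s\}}\frac{d\langle M^j\rangle}{w^j}\bigg].
$$

*Proof.* Write the matrix of predictable covariations as $d\langle M\rangle=\sigma^2d\gamma$, where $\gamma$ is predictable and increasing and $\sigma$ is predictable, symmetric and positive semidefinite. Let $a_j$ be the columns of $\sigma$, so that $|a_j|^2d\gamma=d\langle M^j\rangle$. The Galtchouk–Kunita–Watanabe decomposition gives
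$$
\operatorname{dist}^2\big(f^\top M,\mathcal M(GM)\big)=B_0\widetilde E\Big[\int_0^T\min_\eta|\sigma(f-G^\top\eta)|^2\,d\gamma\Big].
$$
Fix $(\omega,t)$. By duality in Euclidean space, for $f\in[-1,1]^N$,
$$
\min_\eta|\sigma(f-G^\top\eta)|=\sup_{|e|\le1,\ G\sigma e=0}\langle f,\sigma e\rangle\le\sup_{u\in\mathcal U,\ Gu=0}\|u\|_1 .
$$
The last expression does not depend on $f$.

In case (a), the set $I^c$ in Lemma 2.1 is empty. In case (b), $Du=0$ and (2.6) give
$$
\|u_{I^c}\|_1\le(s/4)^{1/2}\|u\|_2\le\tfrac12\|u\|_1 .
$$
So $\|u\|_1\le2\|u_I\|_1$ in both cases. Apply Lemma 2.1 at each $(\omega,t)$ and use Fubini's theorem. ∎

## 3. Mean-variance hedging: From $N$ Arrow securities to $k$ options

Let $\xi$ be a random variable with values in $\{1,\dots,N\}$. Its *Arrow prices* are the securities
$$
p^j_t:=Q[\xi=j\mid\mathcal F_t],\qquad j=1,\dots,N.
$$
If $G$ is a $k\times N$ matrix with rows $g^1,\dots,g^k$, then $Gp$ is the vector of prices of the European options $g^1(\xi),\dots,g^k(\xi)$. For $b\ge2$, we measure large jumps of the Arrow prices by
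$$
J_b:=E_Q\bigg[\sum_{0<t\le T}\frac1{B_t}\Big(\sum_{j=1}^N(p^j_t-b\,p^j_{t-})^+\Big)^2\bigg].
$$
Thus $J_b=0$ if and only if no Arrow price ever jumps upward by a factor greater than $b$. In particular, $J_2=0$ if $p$ is continuous. This condition does not restrict the number of factors or the jumps of other securities. Below, $\max_f$ is taken over all $f:\{1,\dots,N\}\to[-1,1]$.

**Theorem 3.1.** *There is a universal constant $C$ with the following property. For all $1\le k\le N$, there is a random $k\times N$ matrix $G$, whose law depends only on $k$ and $N$, such that the assertions below hold in every model $(\Omega,\mathbb F,P,Q,\xi)$ and for every $b\ge2$, with*
$$
\delta_b:=C\,\frac{b}{\log b}\,\frac{\log(bN/k)}{k}.
$$

(1) *If $J_b=0$, then*
$$
\mathbb E\Big[\max_f R\big(f(\xi);Gp\big)\Big]\le\delta_b .
$$

(2) *If $J_b=0$, $S$ is any market, and $X^i$ is the optimal hedge of $g^i(\xi)$ in $S$, then*
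$$
\mathbb E\Big[\max_f\big(R(f(\xi);X^1,\dots,X^k)-R(f(\xi);S)\big)\Big]\le\delta_b .
$$

(3) *Without any condition on jumps, every market $S$ has $k$ funds $F^1,\dots,F^k$ such that*
$$
\max_f\big(R(f(\xi);F^1,\dots,F^k)-R(f(\xi);S)\big)\le\delta_b+2J_b .
$$

*Proof.* For $k=1$, the left-hand sides are at most $4$ and there is nothing to prove. For $k\ge2$, take $G$ as in Proposition 2.2(b) with $n=\lfloor k/2\rfloor$, adding a zero row if $k$ is odd. Put
$$
\beta:=b/\log b,\qquad\theta:=16/s,\qquad v^j:=p^j+1/N .
$$

(1) *Arrow prices in the new numeraire.* Define
$$
K^j:=rp^j-r_0p^j_0-\int p^j_-\,dr\in\mathcal H .
$$
The last term lies in $\mathcal M(r)$. So Lemma 1.1 gives, for every market $S'$,
$$
R(f(\xi);S')=\operatorname{dist}^2\big(f^\top K,\mathcal M(r,S'/B)\big). \tag{3.1}
$$
By the product rule, $K^j=\int r_-\,dp^j+[r,p^j]$. Therefore
$$
[K^j]^c=\int r^2\,d[p^j]^c,\qquad\Delta K^j=r\,\Delta p^j. \tag{3.2}
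$$

(2) *Removing large jumps.* Split $\Delta p^j=x^j+y^j$, where
$$
x^j:=(v^j-bv^j_-)^+,\qquad y^j:=\min\big(\Delta p^j,(b-1)v^j_-\big).
$$
If $x^j>0$, then $\Delta p^j>1/N$. Hence $x^j\le N(\Delta p^j)^2$, and (1.2) shows that $\sum rx^j$ is $\widetilde P$-integrable. Also, $0\le rx^j\le|\Delta K^j|$. So the $\widetilde P$-compensated sum $\widehat K^j$ of the jumps $rx^j$ belongs to $\mathcal H$.

The second moment of a compensated sum is at most the expected sum of the squared summands. Since $x^j\le(p^j-bp^j_-)^+$, (1.2) gives
$$
\|f^\top\widehat K\|^2\le B_0\widetilde E\Big[\sum_t r_t^2\Big(\sum_jx^j_t\Big)^2\Big]\le J_b\qquad\text{for }f\in[-1,1]^N. \tag{3.3}
$$

Put $\overline K:=K-\widehat K$. By (3.2), $\Delta\overline K^j$ equals $ry^j$ minus its predictable projection, and subtracting this projection can only reduce second moments. With
$$
A^j:=[p^j]^c+\sum(y^j)^2,
$$
we obtain from (3.2) and (1.2), for every bounded predictable $\psi\ge0$,
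$$
B_0\widetilde E\Big[\int_0^T\psi\,d\langle\overline K^j\rangle\Big]\le E_Q\Big[\int_0^T\psi\,r\,dA^j\Big]. \tag{3.4}
$$

(3) *An entropy estimate.* We claim that the process
$$
A:=\sum_j\int1_{\{v^j_-\le\theta\}}\frac{dA^j}{v^j_-}
$$
satisfies
$$
E_Q\Big[\int_0^T r\,dA\Big]\le C\beta\log(bN/k). \tag{3.5}
$$

First, for $v>0$ and $-v<y\le(b-1)v$,
$$
\int_0^1\frac{1-z}{v+zy}\,dz\ge\frac1{2v}\int_0^{1/2}\frac{dz}{1+zb}=\frac{\log(1+b/2)}{2bv}\ge\frac1{4\beta v}. \tag{3.6}
$$
Define a convex function $\varphi$ on $[1/N,\infty)$ by
$$
\varphi(1/N)=\varphi'(1/N)=0,\qquad\varphi''(v)=\frac1{v\,(1+v/(b\theta))}.
$$
Then $0\le\varphi'\le\Lambda:=\log(1+b\theta N)$. Since $\sum_jp^j=1$, it follows that
$$
0\le\sum_j\varphi(v^j)\le\Lambda .
$$

By Itô's formula, $\sum_j\varphi(v^j)$ is a $Q$-martingale plus an increasing process $A'$. Here the stochastic integrals are true martingales because $\varphi'$ and $p$ are bounded.

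We compare $A'$ with $A$ term by term. On $\{v^j_-\le\theta\}$, the continuous contribution of the $j$th term to $dA'$ is at least $d[p^j]^c/(4v^j_-)$. Its jump contribution is
$$
\varphi(v^j)-\varphi(v^j_-)-\varphi'(v^j_-)\Delta p^j .
$$
By convexity, this does not increase when $\Delta p^j$ is replaced by $y^j$. We have $\varphi''(v)\ge1/(2v)$ for $v\le b\theta$, and $v^j_-+y^j\le b\theta$. So Taylor's formula and (3.6) bound the jump contribution from below by $(y^j)^2/(8\beta v^j_-)$. Off $\{v^j_-\le\theta\}$, both contributions are nonnegative. Hence $dA\le8\beta\,dA'$, and
$$
E_Q[A_T-A_\tau\mid\mathcal F_\tau]\le8\beta\Lambda
$$
for all stopping times $\tau\le T$.

Next, $|y^j|\le bv^j_-$ and $|y^j|\le|\Delta p^j|$, so
$$
\Delta A\le b\sum_j|\Delta p^j|\le2b .
$$
Lemma 1.2 now bounds the left-hand side of (3.5) by $4(8\beta\Lambda+2b)$. Because $n\ge k/3$ and $bN/k\ge2$,
$$
\Lambda=\log\Big(1+16C_0\,b\,\frac Nn\log\frac{eN}n\Big)\le C\log(bN/k).
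$$
Finally, $b=\beta\log b\le\beta\log(bN/k)$. This proves (3.5).

(4) *Construction of the funds.* Let $\pi$ be the orthogonal projection of $\mathcal H$ onto $\mathcal M(r,S/B)$. Define
$$
M^j:=\pi\overline K^j,\qquad F:=B\,GM .
$$
By Lemma 1.1, the $k$ components of $F$ are funds in $S$. As the range of $\pi$ is stable, $\overline K^j-M^j$ is strongly orthogonal to $M^j$. Therefore $d\langle M^j\rangle\le d\langle\overline K^j\rangle$.

Apply Proposition 2.2(b) with $w^j:=v^j_-/16$. These weights sum to $1/8$, and $w^j\le1/s$ means $v^j_-\le\theta$. Using (3.4) and (3.5), we get
$$
\mathbb E\Big[\max_f\operatorname{dist}^2\big(f^\top M,\mathcal M(GM)\big)\Big]\le\frac{2^{13}}n\,E_Q\Big[\int_0^T r\,dA\Big]\le C\beta\,\frac{\log(bN/k)}k. \tag{3.7}
$$
Since $\mathcal M(r,GM)\subseteq\mathcal M(r,S/B)$, (3.1) and Pythagoras' theorem give
$$
\begin{aligned}
R(f(\xi);F)-R(f(\xi);S)&=\operatorname{dist}^2\big(\pi(f^\top K),\mathcal M(r,GM)\big)\\
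&\le2\operatorname{dist}^2\big(f^\top M,\mathcal M(GM)\big)+2\|f^\top\widehat K\|^2 .
\end{aligned}
$$
By (3.3) and (3.7), the inequality in part (3) holds on average over $G$. It therefore holds for some realization.

(5) *Identification when $J_b=0$.* In this case, $\widehat K=0$. Let $V^i$ be the price process of $g^i(\xi)$. By Lemma 1.1, $X^i/B=\pi((V^i-V^i_0)/B)$. This differs from $F^i/B=\pi((GK)^i)$ by an element of $\mathcal M(r)$. So $\mathcal G(X^1,\dots,X^k)=\mathcal G(F)$, and the averaged inequality of step (4) is part (2).

For part (1), choose $S=p$. Then $R(f(\xi);S)=0$, and the optimal hedges are the components of $G(p-p_0)$. ∎

In the martingale case, the number of states can be replaced by the Shannon entropy $\operatorname{Ent}(\xi):=-\sum_jp^j_0\log p^j_0$. The payoffs then have i.i.d. entries.

**Corollary 3.2.** *Suppose that $P=Q$ and $J_b=0$. Let $\Gamma$ be given by (2.1) with $n=k$ and $s=1$. Then*
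$$
\mathbb E\Big[\max_fR\big(f(\xi);\Gamma p\big)\Big]\le C\,\frac b{\log b}\,\frac{\operatorname{Ent}(\xi)}k .
$$

*Proof.* Fix $\eta>0$ and put $v^j:=p^j+\eta$. Use Proposition 2.2(a) with $M=p-p_0$ and $w^j=v^j_-/(8(1+N\eta))$. Since $v^j\le bv^j_-$, Itô's formula and (3.6) give
$$
E\Big[\sum_j\int_0^T\frac{d[p^j]}{v^j_-}\Big]\le\frac{4b}{\log b}\,E\Big[\sum_j\big(v^j_T\log v^j_T-v^j_0\log v^j_0\big)\Big].
$$
The expectation on the right tends to $\operatorname{Ent}(\xi)$ as $\eta\downarrow0$. ∎

**Remarks.** (1) By Markov's inequality, in each model with $J_b=0$ a single draw of $G$ has error at most $10\delta_b$ for all $f$ simultaneously, with probability at least $9/10$.

(2) Theorem 1.4 of JMSS implies that one risky fund serves all quadratic investors who have no claim to hedge. Part (2) of Theorem 3.1 is an approximate counterpart for hedgers. If $p$ is continuous, $O(\varepsilon^{-2}\log N)$ further funds serve all of them up to $\varepsilon^2$, however many assets $S$ contains.

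(3) Optimal hedges depend linearly on the claim. Consider net trades $f^a(\xi)$ of finitely many agents, with $|f^a|\le1$, zero price and $\sum_af^a=0$. Their hedges in the market $Gp$ also sum to zero. So the bound in part (1) applies to all agents at once and is compatible with market clearing.

## 4. Optimality of the bounds

Throughout this section, $P=Q$ and $T=1$. For a finite market $S$, the space $\mathcal G(S)$ then consists of the terminal values of all stochastic integrals of $S$ that are square-integrable martingales. The competing securities are arbitrary. They may depend on the model and need not be functions of $\xi$.

**Lemma 4.1.** *Let $M^1,\dots,M^m\in\mathcal H$. Suppose that $d\langle M\rangle_t=\lambda_t\Sigma_t\,dt$ on $[0,t_0]$, where $\lambda\ge0$ and $\Sigma_t$ is an orthogonal projection of rank $\rho_t$. Then every market $S$ of $k$ securities satisfies*
$$
\sum_{\alpha=1}^mR(M^\alpha_T;S)\ge E\Big[\int_0^{t_0}\lambda_t(\rho_t-k)\,dt\Big].
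$$

*Proof.* Let $\vartheta$ be the predictable $k\times m$ matrix whose columns are optimal strategies for the $M^\alpha_T$. Put $L:=M-\int\vartheta^\top dS$, and let $\Pi$ be the orthogonal projection onto $\ker\vartheta$. Then $\int\Pi\,dL=\int\Pi\,dM$. So the sum of the errors is
$$
E[\operatorname{tr}\langle L\rangle_T]\ge E\Big[\int_0^{t_0}\lambda_t\operatorname{tr}(\Pi_t\Sigma_t)\,dt\Big].
$$
As $I-\Pi_t$ has rank at most $k$, we have $\operatorname{tr}(\Pi_t\Sigma_t)\ge\rho_t-k$. ∎

### 4.1. Continuous models

We need a polytope with few vertices inside which a Brownian motion can run for a long time. For $1\le\nu\le m$, put
$$
\mathcal K(m,\nu):=\{y\in\mathbb R^m:\|y\|_\infty\le1/2,\ \|y\|_2^2\le\nu\}.
$$
The following fact is known; see Giannopoulos and Hartzoulaki (2002) and Litvak et al. (2005). We include a short proof through halfspace depth, in the spirit of Hayakawa, Lyons and Oberhauser (2023).

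**Lemma 4.2.** *There is a universal constant $C_1$ such that $\mathcal K(m,\nu)$ lies in the convex hull of at most $C_1me^{2\nu}$ points of $\{-1,1\}^m$.*

*Proof.* For $y\in\mathcal K(m,\nu)$, let $\mu_y$ be the product measure on $\{-1,1\}^m$ with mean $y$. Its density with respect to $\mu_0$ has second moment $\prod_\alpha(1+y_\alpha^2)\le e^\nu$.

Under $\mu_y$, each $x_\alpha-y_\alpha$ has variance at least $3/4$ and modulus at most $3/2$. Hence its kurtosis is at most $3$, and the same holds for $U:=\langle e,x-y\rangle$ for every $e\ne0$. Hölder's inequality gives $E|U|\ge(E[U^2]/3)^{1/2}$. Since $E[U^+]=E|U|/2$, the Cauchy–Schwarz inequality yields $\mu_y[U>0]\ge1/12$. A second application of Cauchy–Schwarz shows that every closed halfspace containing $y$ has $\mu_0$-measure at least $\alpha_0:=e^{-\nu}/144$.

By the $\varepsilon$-net theorem [Matoušek (2002), Theorem 10.2.4], some set of at most $C(m+1)\alpha_0^{-1}\log(1/\alpha_0)$ vertices meets every closed halfspace of measure at least $\alpha_0$. No point of $\mathcal K(m,\nu)$ can be strictly separated from this set. ∎

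**Theorem 4.3.** *For $1\le k\le N/8$, there is a model with a Brownian filtration, $P=Q$, and a state variable $\xi$ with at most $N$ values, such that every market $S$ of $k$ securities satisfies*
$$
\max_fR(f(\xi);S)\ge c\min\Big\{1,\frac{\log(eN/k)}k\Big\}.
$$

*Proof.* (1) Let $m$ be a power of two with $2k\le m<4k$. We choose $\nu\in[1,m]$ and $\mathcal C\subseteq\{-1,1\}^m$ such that $|\mathcal C|\le N$ and the convex hull of $\mathcal C$ contains $\mathcal K(m,\nu)$.

If $N\ge C_1me^2$, apply Lemma 4.2 with
$$
\nu:=\min\Big\{m,\tfrac12\log\frac{N}{C_1m}\Big\}.
$$
Otherwise, take $\nu:=1$ and let $\mathcal C$ consist of the rows of a Hadamard matrix and their negatives. These $2m\le N$ points have the Euclidean unit ball in their convex hull. In both cases,
$$
\nu\ge c\min\{k,\log(eN/k)\}. \tag{4.1}
$$

(2) Let $\mathbb F$ be generated by independent Brownian motions $W^0,\dots,W^m$, and put $t_0:=\nu/(20m)$. For $\alpha\ge1$, stop $W^\alpha$ when it reaches $\pm1/2$. In addition, stop all $m$ coordinates when the squared norm of the resulting vector reaches $\nu$, and at the latest at $t_0$. This defines a martingale $Y$ with values in $\mathcal K(m,\nu)$.

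Write $Y_{t_0}$ measurably as the mean of a probability on $\mathcal C$. Draw $\xi\in\mathcal C$ from that probability, using $W^0_1-W^0_{t_0}$. The coordinates $\xi_\alpha$ are claims bounded by one, and $E[\xi_\alpha\mid\mathcal F_t]=Y^\alpha_t$ for $t\le t_0$.

(3) By Doob's inequality, a given coordinate reaches $\pm1/2$ before $t_0$ with probability at most $4t_0\le1/5$. The squared norm reaches $\nu$ before $t_0$ with probability at most $mt_0/\nu=1/20$. So the number $\rho_t$ of coordinates still running satisfies $E[\rho_t]\ge3m/4$ for $t<t_0$.

Lemma 4.1 with $\lambda=1$ gives
$$
\sum_\alpha R(\xi_\alpha;S)\ge t_0(3m/4-k)\ge t_0m/4 .
$$
Hence some coordinate has error at least $\nu/(80m)$, and (4.1) completes the proof. ∎

Theorems 3.1 and 4.3 together determine the minimax error over continuous models. For $k\le N/8$, it is of order $\min\{1,k^{-1}\log(eN/k)\}$, whether the securities are drawn in advance or chosen with full knowledge of the model.

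### 4.2. The cost of jumps

**Theorem 4.4.** *Let $b\ge2$ and $\ell\ge1$ be integers, and let $N=b^\ell$. There is a model with $P=Q$ and $J_b=0$ in which every market $S$ of $k\le(b-1)\ell/2$ securities satisfies*
$$
\max_fR(f(\xi);S)\ge1/16 .
$$

*Proof.* Let $\xi=(\xi_1,\dots,\xi_\ell)$ be uniform on $\{1,\dots,b\}^\ell$. Reveal $\xi_l$ at a time $\tau_l$, where the $\tau_l$ are independent, uniform on $(0,1)$ and independent of $\xi$. These times are distinct. So an Arrow price that jumps is multiplied by $b$ or by $0$, and $J_b=0$.

The martingales
$$
M^{l,i}_t:=1_{\{\tau_l\le t\}}\big(1_{\{\xi_l=i\}}-1/b\big)
$$
satisfy the hypothesis of Lemma 4.1 with
$$
\lambda_t=\frac1{b(1-t)},\qquad\rho_t=(b-1)\,\#\{l:\tau_l\ge t\}.
$$
Taking $t_0=1/2$, we obtain
$$
\sum_{l,i}R(1_{\{\xi_l=i\}};S)\ge\frac{(b-1)\ell}b\int_0^{1/2}\Big(\frac12-t\Big)dt\ge\frac\ell{16}.
$$
So for some $l$, the sum over $i$ is at least $1/16$. Since $R$ is a quadratic form, that sum is the average of $R(\sum_i\epsilon_i1_{\{\xi_l=i\}};S)$ over all signs $\epsilon_i$. Each of these claims is bounded by one. ∎

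For $N=b^\ell$, Theorem 3.1 gives $\delta_b\le Cb(\ell+1)/k$. The number of securities needed for a small fixed error is therefore of exact order $b\log N/\log b$. The case $\ell=1$ shows that a single jump which reveals the state restores Arrow's count, up to a constant.

### 4.3. Further comments

Completion by options has been studied mainly for diffusions with finitely many factors. Davis and Obłój (2008) and Schwarz (2017) give conditions under which one traded asset per factor makes such a market exactly complete. Kreps and Schachermayer (2021) prove asymptotic completeness along discrete models that converge to the Black–Scholes model.

With infinitely many factors, approximate completeness usually means that a continuum of assets spans a dense set of claims; see Björk et al. (1997) and, more recently, Liu (2026). The closest recent work is Alberti and Karbach (2026). In forward curve models with covariance of infinite rank, they prove convergence of finite-rank variance-optimal hedges and decompose the error. Their results concern a given model and claim. We know of no earlier bound on the number of securities that is uniform over filtrations and bounded claims and logarithmic in the number of states.

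Several ingredients of our proof come from elsewhere.

- The change of numeraire is due to Gouriéroux, Laurent and Pham (1998).
- Lemma 1.2 is a martingale version of a lemma of Beznosova (2008).
- Controlling covariances by the entropy lost by a measure-valued martingale is central to stochastic localization; see Eldan (2020). There the martingale is designed by the analyst, whereas here the filtration is given.
- Lemma 2.1 combines Maurey's sampling method [Pisier (1981)] with the use of heavy tails in oblivious sketches [Indyk (2006), Woodruff and Zhang (2013)].

Our results have two limitations. The market is frictionless, and we obtain no bound on the size of the positions. For large $b$, we identify the critical number of securities, but we do not claim that $\delta_b$ is sharp for all $k$ above that number.

## 5. Examples

### 5.1. Lipschitz payoffs of many variables

Let $\xi$ now take values in $[-1,1]^d$. Its coordinates may be normalized prices of $d$ assets, or $d$ fixings of one price path. Let $\mathrm{Lip}$ be the class of functions on the cube that are $1$-Lipschitz for the maximum norm.

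Suppose that for every Borel set $U$, the martingale $Q[\xi\in U\mid\mathcal F_t]$ never jumps upward by a factor greater than $b$. This holds with $b=2$ in every continuous filtration, for instance in any model driven by countably many Brownian motions.

**Theorem 5.1.** (1) *For all $d,k\ge1$, there are $k$ random payoffs on the cube, with a law depending only on $d$ and $k$, whose prices $S$ satisfy in every such model*
$$
\mathbb E\Big[\sup_{f\in\mathrm{Lip}}R(f(\xi);S)\Big]\le C\,\frac{bd}k .
$$

(2) *For $d\ge6$ and $k\le2^{d/2}$, there is a Brownian model in which every market $S$ of $k$ securities satisfies*
$$
\sup_{f\in\mathrm{Lip}}R(f(\xi);S)\ge c\min\{1,d/k\}.
$$

*Proof.* (1) Partition the cube into nested dyadic cubes, with $2^{ld}$ cubes of side $2^{1-l}$ at level $l$. Let $\xi^{(l)}$ be the center of the level-$l$ cube containing $\xi$. With $L:=\lfloor\log_2k\rfloor$, write
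$$
f(\xi)=f(0)+\sum_{l=1}^L\big(f(\xi^{(l)})-f(\xi^{(l-1)})\big)+\big(f(\xi)-f(\xi^{(L)})\big).
$$
The $l$th summand is a function of $\xi^{(l)}$ bounded by $2^{-l}$. The last term is bounded by $2^{-L}\le2/k$.

Use $k_l:=\lfloor2^{-l}k\rfloor\ge2^{-l-1}k$ options on $\xi^{(l)}$ from Theorem 3.1, or all Arrow securities of $\xi^{(l)}$ if $k_l>2^{ld}$. In total, these are at most $k$ options. At level $l$, the expected maximal error for claims bounded by one is at most $Cbld/k_l$. Constants have zero error and $R^{1/2}$ is a seminorm. So Minkowski's inequality gives
$$
\Big(\mathbb E\Big[\sup_{f\in\mathrm{Lip}}R(f(\xi);S)\Big]\Big)^{1/2}\le\sum_{l=1}^L2^{-l}\Big(\frac{Cbld\,2^{l+1}}k\Big)^{1/2}+\frac4k\le C\Big(\frac{bd}k\Big)^{1/2}.
$$

(2) Every function from $\{-1,1\}^d$ to $[-1,1]$ is $1$-Lipschitz and extends to an element of $\mathrm{Lip}$. Apply Theorem 4.3 with $N=2^d$, labeling the states by the vertices of the cube. ∎

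Thus in continuous models, root mean squared error $\varepsilon$ is attained with $O(d/\varepsilon^2)$ fixed contracts. For small $\varepsilon$, this order is optimal as long as $d/\varepsilon^2\le2^{d/2}$.

Static hedging behaves very differently. Let $P=Q$, let $\xi$ be uniform on the vertices, and suppose that nothing is revealed before $T$. Then $k$ securities and the constants span a space of dimension at most $k+1$. Averaging over all $\pm1$-valued claims gives an error of at least $1-(k+1)2^{-d}$. Gradual information therefore reduces the required number of contracts from exponential to linear in $d$.

### 5.2. Why the payoffs must be random

In compressed sensing, one matrix can recover all sparse vectors. Here, no fixed list of options works in all models.

**Example 5.2.** Let $G$ be any $k\times N$ matrix with $k\le N-2$. Choose $u\ne0$ with $Gu=0$ and $\sum_ju_j=0$, scaled so that $u^+$ and $u^-$ are probability vectors.

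Take $P=Q$ and the filtration of a Brownian motion $W$. Using $W_T-W_{T/2}$, draw $\xi$ from $u^+$ if $W_{T/2}>0$ and from $u^-$ otherwise. For $t\le T/2$,
$$
p_t=\tfrac12(u^++u^-)+\tfrac12\,E[\operatorname{sign}W_{T/2}\mid\mathcal F_t]\,u .
$$
So the option prices $Gp$ are constant on $[0,T/2]$. The claim $\operatorname{sign}u_\xi=\operatorname{sign}W_{T/2}$ is centered and $\mathcal F_{T/2}$-measurable. It is therefore orthogonal to all gains from trade, and its hedging error equals $1$.

Hence even $N-2$ fixed options can be useless for some claim in a continuous model. By Theorem 3.1, $O(\log N)$ random ones hedge all claims bounded by one to any fixed accuracy, with high probability in each continuous model.
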